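\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Robust Toric Ideals Beyond Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A toric ideal is \emph{robust} if its universal Gr\"obner basis generates it minimally, and \emph{strongly robust} if its Graver basis does. Boocher et al.\ showed that the two notions agree for simple graphs and asked whether they always agree. We show that they agree for every matrix whose columns have $\ell_1$-norm at most two, and that they differ for $3$-uniform hypergraphs in every codimension at least three. The Graver basis of a robust ideal can be exponentially large when its universal Gr\"obner basis has polynomial size. Finally, we show that a toric ideal is strongly robust exactly when it and its partial Lawrence liftings are all robust.
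\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an $n\times m$ integer matrix with columns $a_1,\ldots,a_m$, and put $L_A=\ker_\Z A$. We always assume that $L_A\cap\N^m=\{0\}$. Over a field $K$, the \emph{toric ideal} $I_A\subset K[x_1,\ldots,x_m]$ is generated by the binomials $B_u=x^{u^+}-x^{u^-}$ with $u\in L_A$, where $u^+$ and $u^-$ are the positive and negative parts of $u$. We identify $u$ with $B_u$, and we count binomials up to sign.

Write $z\sqsubseteq u$ if $z^+\le u^+$ and $z^-\le u^-$. A nonzero $u\in L_A$ is \emph{primitive} if $0$ and $u$ are the only $z\in L_A$ with $z\sqsubseteq u$. The primitive vectors form the \emph{Graver basis} $\cG_A$. The nonzero vectors of $L_A$ with minimal support and coprime entries form the set $\cC_A$ of \emph{circuits}. The binomials that occur in some reduced Gr\"obner basis form the \emph{universal Gr\"obner basis} $\cU_A$, and $\cC_A\subset\cU_A\subset\cG_A$ by \cite[Prop.~4.11]{Stu96}. We write $\cM_A$ for the union of all minimal binomial generating sets. A binomial that lies in every such set is \emph{indispensable}.

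The ideal $I_A$ is \emph{robust} if $\cU_A$ generates it minimally \cite{BR15}, \emph{strongly robust} if $\cG_A$ does \cite{Sul19}, and \emph{generalized robust} if $\cU_A=\cM_A$ \cite{Tat16}. Strongly robust ideals are robust. Boocher, Brown, Duff, Lyman, Murayama, Nesky and Schaefer proved the converse for incidence matrices of simple graphs, and asked whether it holds for all toric ideals \cite[Thm.~3.2, Question~6.1]{BBD15}. Tatakis then showed that $\cU_A=\cG_A$ for generalized robust ideals of simple graphs \cite[Thm.~3.4]{Tat16}. The question has been answered positively in codimension two by Kosta, Thoma and Vladoiu \cite[Thm.~4.5]{KTV23}, and for certain weighted oriented graphs by Nanduri and Roy \cite{NR25}. By work of Petrovi\'c, Thoma and Vladoiu \cite{PTV19}, the general case reduces to that of hypergraphs.

In this paper we determine how large the columns of $A$ may be before the theorem of \cite{BBD15} fails. Our first main result extends that theorem, and the one of Tatakis, to all matrices with columns of norm at most two. These are the incidence matrices of signed, or bidirected, graphs in which loops, half-edges and multiple edges are allowed.

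\begin{thm}\label{thm:two}
Suppose that $\|a_j\|_1\le2$ for all $j$. If every circuit is indispensable, or if $\cC_A\subset\cM_A\subset\cU_A$, then $\cU_A=\cG_A$. In particular, $I_A$ is robust if and only if it is strongly robust, and $\cM_A=\cG_A$ whenever $I_A$ is generalized robust.
\end{thm}

Next, we show that the bound two is best possible, so that the question of \cite{BBD15} has a negative answer. The toric ideal of a hypergraph is that of its vertex-edge incidence matrix.

\begin{thm}\label{thm:three}
For every $c\ge3$ there is a $3$-uniform hypergraph whose toric ideal $I_A$ has codimension $c$ and is robust but not strongly robust. For infinitely many $m$, there is a $3$-uniform hypergraph with $m$ edges such that $I_A$ is robust and
\begin{enumerate}
\item $|\cU_A|\le m^4$, while $|\cG_A|\ge2^{m/8}$;
\item every element of $\cU_A$ has degree at most $12\log_2m$, while $\cG_A$ has elements of degree $9m/16$.
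\end{enumerate}
\end{thm}

By the result of \cite{KTV23} quoted above, the bound $c\ge3$ is also best possible. Large gaps between toric bases were known without the robustness hypothesis \cite{TT19}. Example~\ref{ex:ten} gives a small counterexample in ten variables, with $|\cU_A|=9$ and $|\cG_A|=13$.

There is nevertheless a form of the equivalence that holds for every matrix. For $0\le j\le m$, let $A^{(j)}$ be the Lawrence lifting of the first $j$ columns of $A$. Thus $A^{(0)}=A$, and $L_{A^{(j)}}$ consists of the vectors $(u,-u_1,\ldots,-u_j)$ with $u\in L_A$.

\begin{thm}\label{thm:lift}
A toric ideal $I_A$ is strongly robust if and only if $I_{A^{(j)}}$ is robust for all $0\le j\le m$.
\end{thm}

Section 2 recalls how the toric bases are read off from fibers. In Section 3 we prove Theorem~\ref{thm:two}, and in Section 4 we construct the hypergraphs of Theorem~\ref{thm:three} and compute their bases. Section 5 applies the same criteria to Lawrence liftings, and Section 6 poses two questions.

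\section{Toric Ideals and Their Fibers}
For a nonzero $u\in L_A$, let
\[
P(u)=\{z\in L_A : z_j\ge\min(0,u_j)\text{ for all }j\}.
\]
The map $z\mapsto x^{u^-+z}$ is a bijection from $P(u)$ to the \emph{fiber} of $u$, the finite set of monomials $x^w$ with $Aw=Au^+$. It sends $0$ and $u$ to the two terms of $B_u$. We use three known results.

\begin{prop}[\cite{CKT07}]\label{prop:ind}
A nonzero $u\in L_A$ is indispensable if and only if its fiber has exactly two elements, that is, $P(u)=\{0,u\}$.
\end{prop}

\begin{prop}[{\cite[Thm.~7.8]{Stu96}}]\label{prop:edge}
A primitive vector $u$ lies in $\cU_A$ if and only if the segment $[0,u]$ is a one-dimensional face of the convex hull of $P(u)$.
\end{prop}

\begin{prop}[{\cite[Thm.~5.10]{Tat16}}]\label{prop:rob}
A robust toric ideal has a unique minimal binomial generating set. Hence $I_A$ is robust (resp.\ strongly robust) if and only if every element of $\cU_A$ (resp.\ $\cG_A$) is indispensable.
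\end{prop}

We apply Proposition~\ref{prop:edge} in the following form.

\begin{cor}\label{cor:edge}
A primitive vector $u$ lies outside $\cU_A$ if and only if some convex combination of points of $P(u)\setminus\{0,u\}$ equals $\tau u$ with $0\le\tau\le1$.
\end{cor}
\begin{proof}
Since $u$ has entries of both signs, the convex hull of $P(u)$ meets the line $\R u$ exactly in $[0,u]$. Since $u$ is primitive, this segment contains no further point of $P(u)$. The segment is a face exactly when the origin is a vertex of the projection of the hull along $\R u$. This happens exactly when the origin is not a convex combination of the images of the other points.
\end{proof}

Finally, let $\fm=(x_1,\ldots,x_m)$. By the graded Nakayama lemma, $u\in\cM_A$ if and only if $B_u\notin\fm I_A$. Note that a binomial of $I_A$ whose two terms share a variable lies in $\fm I_A$.

\section{Graver Bases and Robustness in Norm Two}
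In this section all columns of $A$ have $\ell_1$-norm at most two, and $u$ is a fixed primitive vector.

Our plan is modeled on the case of simple graphs. There, a primitive walk splits into blocks \cite{RTT12}, it lies outside $\cU_A$ exactly when one of its cyclic blocks is pure \cite{TT11}, and a pure block produces a circuit with a bridge (see the proofs of \cite[Prop.~4.7]{BBD15} and \cite[Thm.~3.4]{Tat16}). Primitive binomials of signed graphs were studied in \cite{HKP18}. To treat signs, loops and half-edges together, we work in the skew-symmetric double cover, a standard device in combinatorial optimization \cite{GK96}.

Let $S$ be the set of vectors in $\Z^n$ of $\ell_1$-norm at most one. For each $j$, take $|u_j|$ copies of $\sgn(u_j)a_j$, and call each copy a \emph{step} with \emph{label} $j$ and \emph{sign} $\sgn(u_j)$. There are $N=\|u\|_1$ steps, and they sum to zero. Since $u$ is primitive, no nonempty proper subcollection of them sums to zero.

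\begin{lemma}\label{lem:order}
There are an ordering $d_1,\ldots,d_N$ of the steps and distinct points $s_i\in S$, indexed by $i\in\Z/N$, such that $d_i=s_i-s_{i-1}$. Moreover, there are no $0\le i<k<j<l<N$ with $s_j=-s_i$ and $s_l=-s_k$.
\end{lemma}
\begin{proof}
If some step has norm one, call it $d_1$ and put $s_0=0$, $s_1=d_1$. Otherwise let $d_1$ be any step, and write $d_1=s_1-s_0$ with $s_0,s_1\in S\setminus\{0\}$.

Suppose that $d_1,\ldots,d_i$ have been chosen and that $s_i\ne s_0$. Then $s_i\neq0$: in the first case because $s_0=0$, and in the second because all steps have even coordinate sum. The unused steps sum to $s_0-s_i$, and $\langle s_0-s_i,s_i\rangle<0$. So some unused step $d_{i+1}$ has $\langle d_{i+1},s_i\rangle<0$, and then $s_{i+1}=s_i+d_{i+1}$ lies in $S$. The process must eventually return to $s_0$. By primitivity it has then used all the steps and has repeated no other point.

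If $i,k,j,l$ were as in the statement, then $d_{i+1},\ldots,d_k$ and $d_{j+1},\ldots,d_l$ would form a proper subcollection with sum $s_k-s_i+s_l-s_j=0$.
\end{proof}

Place the \emph{positions} $i\in\Z/N$ in order around a circle, and draw step $i$ as the arc from $i-1$ to $i$. Join two distinct positions $i,j$ by a segment, called a \emph{link}, if $s_j=-s_i$. By Lemma~\ref{lem:order} the links are pairwise disjoint. There is at most one \emph{zero position}, where $s_i=0$, and it lies on no link.

\begin{definition}
The \emph{blocks} of $u$ are the regions into which the links cut the disk. Each step lies on exactly one block. The \emph{gates} of a block are the links on its boundary, together with the zero position if it lies there. The gates cut the steps of the block into runs of consecutive steps, called \emph{sides}; a block without gates has one side. A block is \emph{thin} if it has only one side, or if it has only two steps and they have the same label. Otherwise it is \emph{thick}. A block is \emph{pure} if all its steps have the same sign.
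\end{definition}

\begin{lemma}\label{lem:double}
If two steps have the same label, then they lie on the same block, and that block has no other steps. In particular, $|u_j|=1$ for every label $j$ on a thick block.
\end{lemma}
\begin{proof}
Suppose that $d_i=d_j$ with $i\neq j$. A nonzero vector is a sum of two elements of $S$ in at most one way, up to order. Since $s_i-s_{i-1}=s_j-s_{j-1}$ and $s_i\ne s_j$, we get $s_{j-1}=-s_i$ and $s_{i-1}=-s_j$. So the end of each of the two steps is either linked to the start of the other, or coincides with it at the zero position. The two steps and these gates therefore form the whole boundary of a block.
\end{proof}

We now fix notation for a thick block $B$. List its sides in cyclic order as $1,\ldots,r$, where $r\ge2$ and indices are read modulo $r$. Let gate $k$ be the gate between sides $k$ and $k+1$. If side $k$ ends at the point $\sigma_k\in S$, then side $k+1$ starts at $-\sigma_k$. The steps of the circle that lie between these two sides form \emph{branch} $k$, which is empty if $\sigma_k=0$.

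Let $\alpha_k$ and $\beta_k$ be the restrictions of $u$ to the labels on side $k$ and on branch $k$, extended by zero. Each block other than $B$ has all its steps in one branch. So by Lemma~\ref{lem:double} these $2r$ vectors have pairwise disjoint supports, and
\begin{equation}\label{eq:ab}
A\alpha_k=\sigma_{k-1}+\sigma_k,\qquad A\beta_k=-2\sigma_k .
\end{equation}
At most one gate of $B$ is the zero position or has the zero position in its branch. If there is such a gate, we number the sides so that it is gate $0$. Then:
\begin{equation}\label{eq:par}
\text{for $1\le k\le r-1$, we have $\sigma_k\ne0$, and all steps of branch $k$ have even coordinate sum.}
\end{equation}

Let $z\in\Q^m$ satisfy $Az=0$ and $\supp z\subset\supp u$. If step $i$ has label $j$, we call $\xi_i=z_j/u_j$ the \emph{weight} of $z$ on that step.

\begin{lemma}\label{lem:weights}
For such a vector $z$, the following hold.
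\begin{enumerate}
\item The weight is constant on each side, and hence on each thin block.
\item If the weight is constant on each block, then $z\in\Q u$.
\item Let $B$ be a thick block, let $\eta_k$ be the weight on its side $k$, and let $z^{[k]}$ be the restriction of $z$ to $\supp\beta_k$. Then $Az^{[k]}=-(\eta_k+\eta_{k+1})\sigma_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $0=Az=\sum_i\xi_id_i=\sum_i(\xi_i-\xi_{i+1})s_i$. Reading this one coordinate at a time gives
\begin{align}
\xi_i&=\xi_{i+1}&&\text{if $s_i\neq0$ and $i$ is on no link},\label{eq:w1}\\
\xi_i+\xi_{j+1}&=\xi_{i+1}+\xi_j&&\text{if $i$ and $j$ are linked}.\label{eq:w2}
\end{align}
Part (1) follows from \eqref{eq:w1}. In \eqref{eq:w2}, steps $i$ and $j+1$ lie on one of the two blocks that meet along the link, and steps $i+1$ and $j$ lie on the other. Under the hypothesis of (2), adjacent blocks therefore have equal weights, and so all weights are equal.

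Part (3) is trivial if $\sigma_k=0$. Otherwise branch $k$ consists of steps $i+1,\ldots,j$, where $s_i=\sigma_k=-s_j$, and
\[
Az^{[k]}=-(\xi_{i+1}+\xi_j)\sigma_k+\sum_{i<l<j}(\xi_l-\xi_{l+1})s_l .
\]
No link leaves the interior of the branch, so the last sum vanishes by \eqref{eq:w1} and \eqref{eq:w2}. Finally, $\xi_{i+1}+\xi_j=\eta_k+\eta_{k+1}$ by \eqref{eq:w2}.
\end{proof}

\begin{prop}\label{prop:nopure}
If no thick block of $u$ is pure, then $u\in\cU_A$.
\end{prop}
\begin{proof}
Suppose that $\tau u$ is a convex combination of points of $P(u)$ with positive coefficients, and let $z$ be one of these points. By Corollary~\ref{cor:edge} it suffices to show that $z\in\{0,u\}$. Outside $\supp u$, all points of $P(u)$ are nonnegative and $\tau u$ vanishes. Hence every point in the combination is supported in $\supp u$.

Let $B$ be a thick block. By Lemma~\ref{lem:double}, the weights of $z$ on $B$ are integers. Summing the coordinates in Lemma~\ref{lem:weights}(3) and using \eqref{eq:par}, we see that $\eta_k+\eta_{k+1}$ is even for $1\le k\le r-1$. So all weights of $z$ on $B$ have the same parity.

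Let $i$ be a positive step of $B$ and $j$ a negative one. Since $z\in P(u)$, we have $\xi_i\ge0$ and $\xi_j\le1$, and parity then gives $\xi_i-\xi_j\ge0$. This holds at every point of the combination, while the linear function $\xi_i-\xi_j$ vanishes at $\tau u$. Thus $\xi_i=\xi_j$. As $B$ has steps of both signs, the weight of $z$ is constant on $B$. Now parts (1) and (2) of Lemma~\ref{lem:weights} give $z\in\Q u\cap P(u)=\{0,u\}$.
\end{proof}

The next lemma is the well-known half-integrality of bidirected incidence matrices (see \cite{AK06}). We include its short proof.

\begin{lemma}\label{lem:half}
Let $A'$ be an integer matrix whose columns are linearly independent and have $\ell_1$-norm at most two. If $\beta$ is a rational vector with $A'\beta\in2\Z^n$, then $\beta$ is integral.
\end{lemma}
\begin{proof}
We induct on the number of columns. Suppose that some row has a single nonzero entry, in column $a'_j$. If the entry is $\pm1$, then $\beta_j$ is an even integer. If it is $\pm2$, then $\beta_j$ is an integer and $a'_j\in2\Z^n$. In both cases $\beta_ja'_j\in2\Z^n$, and we may delete the column.

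Otherwise, discard the zero rows. There remain at least as many rows as columns, each row has at least two nonzero entries, and each column has at most two. So $A'$ is square, and each row and column has exactly two nonzero entries, both $\pm1$. After permuting rows and columns, $A'$ is block diagonal, with the nonzero entries of each diagonal block forming a cycle. The determinant of such a block is a nonzero sum of two terms $\pm1$, so it is $\pm2$. Cramer's rule finishes the proof.
\end{proof}

\begin{prop}\label{prop:pure}
If $u$ has a pure thick block, then some circuit $g$ is not indispensable. Moreover, either $g\notin\cM_A$ or $\cM_A\not\subset\cU_A$.
\end{prop}
\begin{proof}
Let $B$ be such a block. Negating $u$ and all the $s_i$ if necessary, we may assume that $\alpha_k\ge0$ for all $k$. For $k\in\{0,r-1\}$, use \eqref{eq:ab} to choose a rational vector $\beta'_k$ with $A\beta'_k=-2\sigma_k$ whose support lies in $\supp\beta_k$ and indexes linearly independent columns. It is integral by Lemma~\ref{lem:half}. Put $\gamma=\sum_{k=1}^{r-1}(-1)^{k-1}\alpha_k$, so that $A\gamma=\sigma_0+(-1)^r\sigma_{r-1}$. By \eqref{eq:ab}, the vectors
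\[
g=2\gamma+\beta'_0+(-1)^r\beta'_{r-1},\qquad
c=\begin{cases}\gamma-\alpha_r&\text{if $r$ is even},\\ \gamma+\alpha_r+\beta'_0&\text{if $r$ is odd}\end{cases}
\]
lie in $L_A$.

We first check that $g$ is a circuit. Let $z\in\Q^m$ satisfy $Az=0$ and $\supp z\subset\supp g$. Then $\eta_r=0$, and after subtracting a multiple of $g$ we may assume that $\eta_1=0$. For $1\le k\le r-2$ we have $z^{[k]}=0$ and $\sigma_k\neq0$, so $\eta_{k+1}=-\eta_k$ by Lemma~\ref{lem:weights}(3). Hence all the $\eta_k$ vanish. The same lemma gives $Az^{[0]}=Az^{[r-1]}=0$, and linear independence forces $z=0$. Thus $g$ has minimal support. A common divisor of the entries of $g$ divides $A\beta'_{r-1}=-2\sigma_{r-1}$, and so divides $2$. If all entries were even, then $\sigma_{r-1}$ would be an integer combination of steps of branch $r-1$, contrary to \eqref{eq:par}. So $g$ is a circuit.

Put $w=g^+-c$ if $r$ is even, and $w=g^-+c$ if $r$ is odd. In both cases $w\ge0$, and $w$ agrees with $\alpha_k$ on $\supp\alpha_k$ for every $k$. So $x^w$ lies in the fiber of $g$. It is not a term of $B_g$, because $g$ vanishes on $\supp\alpha_r$. By Proposition~\ref{prop:ind}, $g$ is not indispensable.

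Since $\alpha_1\le g^+$ and $\alpha_1\le w$, we have $x^{g^+}-x^w\in\fm I_A$. If $r\ge3$, then also $\alpha_2\le g^-$ and $\alpha_2\le w$. In that case $B_g\in\fm I_A$, so $g\notin\cM_A$.

Finally, suppose that $r=2$ and $g\in\cM_A$. Let $g'=g-c=\alpha_1+\alpha_2+\beta'_0+\beta'_1$. Then $B_g-B_{g'}=x^{g^+}-x^w\in\fm I_A$, so $g'\in\cM_A$. But $g'$ is the midpoint of the two points $g'\pm c$ of $P(g')\setminus\{0,g'\}$. Since elements of $\cU_A$ are primitive, Corollary~\ref{cor:edge} shows that $g'\notin\cU_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Under either hypothesis, Proposition~\ref{prop:pure} shows that no primitive vector has a pure thick block. Hence $\cG_A=\cU_A$ by Proposition~\ref{prop:nopure}. Since $\cC_A\subset\cU_A$, a robust ideal satisfies the first hypothesis by Proposition~\ref{prop:rob}, and a generalized robust ideal satisfies the second.
\end{proof}

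\begin{example}
The inclusion $\cM_A\subset\cU_A$ always holds for simple graphs \cite[Prop.~3.3]{Tat16}, but it cannot be dropped from Theorem~\ref{thm:two}. For $A=(1\ 1\ 2)$, the circuits $x_1-x_2$, $x_1^2-x_3$ and $x_2^2-x_3$ all lie in $\cM_A$, while $x_1x_2-x_3$ lies in $\cG_A\setminus\cU_A$.
\end{example}

\section{Construction of Robust Hypergraph Ideals}
Let $T$ be a finite tree whose vertices all have degree one or three. We call the vertices of degree three \emph{nodes}, and we assume that there are $\nu\ge1$ of them. The edge set $E$ of $T$ then has $2\nu+1$ elements. For a node $a$ with edges $e,f,g$, let $\Sigma_a$ be the set of the four sign vectors $\epsilon=(\epsilon_e,\epsilon_f,\epsilon_g)$ with $\epsilon_e\epsilon_f\epsilon_g=1$. Any two of them agree in exactly one place. For $y\in\Z^E$, put
\[
\ell_{a,\epsilon}(y)=\epsilon_ey_e+\epsilon_fy_f+\epsilon_gy_g .
\]

\begin{definition}
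The $3$-uniform hypergraph $H_T$ is built as follows. We call its edges \emph{triples}.
\begin{enumerate}
\item For each node $a$ and each edge $e$ at $a$, take two vertices $v_{a,e}^+$ and $v_{a,e}^-$.
\item For each node $a$ and each $\epsilon\in\Sigma_a$, take the triple $t_{a,\epsilon}=\{v_{a,e}^{\epsilon_e}:e\ni a\}$.
\item For each $e\in E$, containing $d\in\{1,2\}$ nodes, take a cycle of length $4d$ on new vertices, and color its edges alternately $+$ and $-$. Enlarge each edge of the cycle to a triple by adding one vertex. Do this so that, for each node $a\in e$, the vertex $v^+_{a,e}$ is added to two edges of color $-$, and $v^-_{a,e}$ is added to two edges of color $+$.
\end{enumerate}
\end{definition}

Each triple contains a vertex $v^\pm_{a,e}$ for exactly one node $a$, and we say that it \emph{belongs} to $a$. Sixteen triples belong to each node, so there are $16\nu$ in all. Let $A$ be the incidence matrix of $H_T$.

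For $y\in\Z^E$, let $\hat y$ be the vector with entry $\ell_{a,\epsilon}(y)$ on $t_{a,\epsilon}$, and with entry $\pm y_e$ on the triples of color $\pm$ that come from $e$.

\begin{lemma}\label{lem:kernel}
The map $y\mapsto\hat y$ is an isomorphism from $\Z^E$ onto $L_A$.
\end{lemma}
\begin{proof}
The equations at the vertices of the cycle of $e$ say that its triples carry alternating entries $y_e$ and $-y_e$, for some integer $y_e$. The equation at $v^\delta_{a,e}$ then says that the entries on the two triples $t_{a,\epsilon}$ with $\epsilon_e=\delta$ add up to $2\delta y_e$. The numbers $\ell_{a,\epsilon}(y)$ satisfy these six equations at $a$. They are the only solution, because four numbers are determined by their six pairwise sums.
\end{proof}

For $p,q\in\Z^3$, write $p\preceq q$ if each of the linear forms $X$, $Y$, $Z$, $\pm X\pm Y\pm Z$ takes at $p$ a value weakly between $0$ and its value at $q$. Every sign vector at a node $a$ lies in $\Sigma_a$ or in $-\Sigma_a$. Hence $\hat z\sqsubseteq\hat y$ if and only if $(z_e,z_f,z_g)\preceq(y_e,y_f,y_g)$ at every node. In particular, the relation $\hat z\sqsubseteq\hat y$ is unchanged if we reverse the sign of the same coordinate in $z$ and $y$.

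\begin{lemma}\label{lem:local}
If $q\in\N^3$ and $q_1>0$, then there is $p\in\{0,1\}^3$ with $p_1=1$ and $p\preceq q$.
\end{lemma}
\begin{proof}
It suffices to write $q$ as a sum of $0/1$ vectors such that none of the forms above takes both a positive and a negative value on the summands. Each summand $p$ then satisfies $p\preceq q$, and one of them has $p_1=1$.

Let $b_1,b_2,b_3$ be the unit vectors, and let $\{i,j,k\}=\{1,2,3\}$. If $q_i\ge q_j+q_k$ for some $i$, use
\[
q=q_j(b_i+b_j)+q_k(b_i+b_k)+(q_i-q_j-q_k)\,b_i .
\]
Otherwise, let $\delta\in\{0,1\}$ have the parity of $q_1+q_2+q_3$, and use
\[
q=\delta\,(b_1+b_2+b_3)+\sum_{i<j}\frac{q_i+q_j-q_k-\delta}{2}\,(b_i+b_j).
\]
In the first case every summand $p$ satisfies $p_i\ge p_j+p_k$. In the second, every summand satisfies the three triangle inequalities. On nonnegative vectors, either condition fixes a weak sign for each form.
\end{proof}

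We can now describe both bases of $H_T$.

\begin{thm}\label{thm:bases}
Let $A$ be the incidence matrix of $H_T$, and let $0\ne y\in\Z^E$.
\begin{enumerate}
\item The vector $\hat y$ is primitive if and only if $y\in\{0,\pm1\}^E$ and $\supp y$ is the edge set of a subtree of $T$.
\item Suppose that $\hat y$ is primitive. If $\supp y$ is a path, then $\hat y$ is indispensable. Otherwise $\hat y\notin\cU_A$.
\end{enumerate}
Consequently $I_A$ is robust but not strongly robust.
\end{thm}
\begin{proof}
(1) By the sign symmetry noted above, we may assume that $y\ge0$. We build a vector $z\in\{0,1\}^E$ as follows. Choose $e$ with $y_e>0$, put $z_e=1$, and move outward from $e$ through the tree. If we reach a node along an edge where $z=0$, we put $z=0$ on its other two edges. If we reach it along an edge where $z=1$, then $y>0$ on that edge, and we use Lemma~\ref{lem:local} to define $z$ on the other two. The support of $z$ is a subtree, and $\hat z\sqsubseteq\hat y$. So if $\hat y$ is primitive, then $y=z$ has the stated form.

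Conversely, let $y\in\{0,1\}^E$ be supported on a subtree, and let $\hat z\sqsubseteq\hat y$. Then $0\le z\le y$. At a node where $y$ reads $(1,1,0)$, the form $X-Y+Z$ vanishes on $y$, and hence on $z$. So $z$ reads $(0,0,0)$ or $(1,1,0)$ there. At a node where $y$ reads $(1,1,1)$, the form $X+Y-Z$ equals $1$ on $y$, while it equals $2$ at $(1,1,0)$ and $-1$ at $(0,0,1)$. By symmetry, $z$ reads $(0,0,0)$ or $(1,1,1)$ there. Since $\supp y$ is connected, $z$ is $0$ or $y$.

(2) Suppose that $\supp y$ is a path, and let $\hat z\in P(\hat y)$. Both $y_e$ and $-y_e$ are entries of $\hat y$, so $z_e\in\{0,y_e\}$ for every $e\in E$. Let $e,f$ be consecutive edges of the path, meeting at the node $a$. Both $y$ and $z$ vanish on the third edge at $a$. One element of $\Sigma_a$ has $(\epsilon_e,\epsilon_f)=(y_e,-y_f)$, and another has $(\epsilon_e,\epsilon_f)=(-y_e,y_f)$. The two corresponding forms vanish on $y$, so both are nonnegative on $z$. This gives $y_ez_e=y_fz_f$. Thus $z$ is $0$ or $y$, and $\hat y$ is indispensable by Proposition~\ref{prop:ind}.

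If $\supp y$ is not a path, then it contains all three edges $e,f,g$ at some node $a$. Replacing $y$ by $-y$ if necessary, we may assume that $\epsilon^0=(y_e,y_f,y_g)$ lies in $\Sigma_a$. Cutting $T$ at $a$ splits $E$ into three parts, containing $e$, $f$ and $g$ respectively. Let $z^1,z^2,z^3$ be the restrictions of $y$ to these parts. For each $i$ and each $\epsilon\in\Sigma_a\setminus\{\epsilon^0\}$,
\[
\ell_{a,\epsilon^0}(y)=3,\quad\ell_{a,\epsilon^0}(z^i)=1,\qquad\ell_{a,\epsilon}(y)=-1,\quad\ell_{a,\epsilon}(z^i)=\pm1 .
\]
Every other entry of $\hat z^i$ is zero or equals the corresponding entry of $\hat y$. Hence $\hat z^i\in P(\hat y)\setminus\{0,\hat y\}$. The average of these three points is $\hat y/3$, so $\hat y\notin\cU_A$ by Corollary~\ref{cor:edge}.

By (2), every element of $\cU_A$ is indispensable, so $I_A$ is robust. The all-ones vector $y$ gives an element of $\cG_A\setminus\cU_A$, so $I_A$ is not strongly robust.
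\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:kernel}, the toric ideal of $H_T$ has codimension $2\nu+1$. So Theorem~\ref{thm:bases} settles every odd $c\ge3$. For even $c$, add to $H_T$ a disjoint copy of the cone over a $4$-cycle, which has four triples and lattice $\Z(1,-1,1,-1)$. The primitive vectors of a disjoint union are those of its two parts, and their fibers do not change. Hence the codimension rises by one, and each of $\cU_A$ and $\cG_A$ gains one indispensable element.

For the estimates, fix $h\ge1$, and let $T$ be the tree with a central node at distance $h$ from every leaf. Then $\nu=3\cdot2^{h-1}-2$ and $m=16\nu$, so $2^h\le2\nu\le m$. The tree has $\binom{2\nu+2}{2}$ paths of positive length. Each has at most $2h$ edges and meets at most $2h-1$ nodes. Therefore
\[
|\cU_A|\le\binom{2\nu+2}{2}2^{2h-1}\le12\nu^4\le m^4 .
\]
On the other hand, the vectors $y\in\{\pm1\}^E$ give $2^{2\nu}=2^{m/8}$ primitive binomials, up to sign.

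If $y\in\{0,\pm1\}^E$ has $0$, $1$, $2$ or $3$ nonzero entries at a node, then the positive entries of $\hat y$ on the triples belonging to that node add up to $0$, $4$, $6$ or $9$, respectively. So the elements of $\cU_A$ have degree at most $6(2h-1)\le12\log_2m$, while each $y\in\{\pm1\}^E$ gives degree $9\nu=9m/16$.
\end{proof}

\begin{example}\label{ex:ten}
Throughout this example, $\{i,j,k\}=\{1,2,3\}$. Let $I_A$ be the kernel of the monomial map in ten variables given by
\[
p_i\mapsto v_i^2w_i,\qquad q_i\mapsto v_0w_i,\qquad t_0\mapsto v_0,\qquad t_i\mapsto v_jv_k .
\]
The vectors of $L_A$ have entries $y_i$, $-y_i$, $y_1+y_2+y_3$ and $y_i-y_j-y_k$ on $p_i$, $q_i$, $t_0$ and $t_i$, where $y\in\Z^3$. This is the lattice of $H_T$ for $\nu=1$, with repeated coordinates removed. Repeating a coordinate changes neither $\sqsubseteq$ nor the sets $P(u)$, so Theorem~\ref{thm:bases} applies. The universal Gr\"obner basis consists of the nine indispensable binomials
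\[
p_it_0t_i-q_it_jt_k,\qquad p_ip_jt_0^2-q_iq_jt_k^2,\qquad p_iq_jt_i^2-q_ip_jt_j^2 .
\]
The Graver basis consists of these and the four sextics
\[
p_1p_2p_3t_0^3-q_1q_2q_3t_1t_2t_3,\qquad p_iq_jq_kt_i^3-q_ip_jp_kt_0t_jt_k .
\]
Here $A$ has entries in $\{0,1,2\}$ and at most two nonzero entries in each column. So the bound on the norm in Theorem~\ref{thm:two} cannot be replaced by the same bound on the size of the support.
\end{example}

\section{Applications to Lawrence Liftings}
Full Lawrence liftings are strongly robust \cite[Thm.~7.1]{Stu96}, and strong robustness passes to partial liftings \cite[\S3]{KTV23}. The new part of Theorem~\ref{thm:lift} is the converse, which rests on the following observation.

\begin{lemma}\label{lem:one}
Let $u\in L_A$ be primitive. Suppose that there is an index $i$ such that $z_i>\max(0,u_i)$ for all $z\in P(u)\setminus\{0,u\}$. Then $u\in\cU_A$.
\end{lemma}
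\begin{proof}
A convex combination of such points satisfies the same inequality, so it cannot equal $\tau u$ with $0\le\tau\le1$. Now apply Corollary~\ref{cor:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Identify each $L_{A^{(j)}}$ with $L_A$. This identification preserves $\sqsubseteq$, and hence primitivity. For a primitive $u$, the set $P(u)$ formed with respect to $A^{(j)}$ is
\[
P_j(u)=\{z\in P(u):z_i\le\max(0,u_i)\text{ for all }i\le j\}.
\]
These sets decrease from $P_0(u)=P(u)$ to $P_m(u)=\{0,u\}$. If $I_A$ is strongly robust, then they all equal $\{0,u\}$, and every $I_{A^{(j)}}$ is strongly robust.

If $I_A$ is not strongly robust, choose a primitive $u$ with $P_0(u)\ne\{0,u\}$. Let $j<m$ be the largest index with $P_j(u)\neq\{0,u\}$. Lemma~\ref{lem:one} applies to $A^{(j)}$ with $i=j+1$. So $u$ lies in $\cU_{A^{(j)}}$ and is not indispensable for $A^{(j)}$. By Proposition~\ref{prop:rob}, $I_{A^{(j)}}$ is not robust.
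\end{proof}

Regard the coordinates as linear functions on $L_A$. Following \cite{PTV18}, a non-free \emph{bouquet} is a maximal set of nonzero coordinates that are proportional to each other. It is \emph{mixed} if two of them have a negative ratio, and \emph{non-mixed} otherwise. An ideal with no non-mixed bouquet is strongly robust \cite[Cor.~4.4]{PTV18}.

\begin{cor}
A robust toric ideal with exactly one non-mixed bouquet is strongly robust.
\end{cor}
\begin{proof}
Let $i$ lie in that bouquet, let $u$ be primitive, and let $z\in P(u)$. In each coordinate $j$ outside the bouquet, $z_j$ lies weakly between $0$ and $u_j$. If also $z_i\le\max(0,u_i)$, then $z\sqsubseteq u$, so $z\in\{0,u\}$. Lemma~\ref{lem:one} now gives $u\in\cU_A$. Thus $\cG_A=\cU_A$.
\end{proof}

\begin{remark}
For a graph, lifting one column has the same effect on the lattice as replacing that edge by a path of length three, up to a repeated coordinate. This operation preserves robustness of graphs \cite[Prop.~3.3]{BBD15}. Theorem~\ref{thm:lift}, applied to Example~\ref{ex:ten}, shows that for general matrices lifting a single column can destroy robustness.
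\end{remark}

\section{Concluding Remarks}
In the setting of Theorem~\ref{thm:two}, every primitive vector has entries of absolute value at most two, by Lemma~\ref{lem:double}. In the examples of Section 4, every vector of $\cG_A\setminus\cU_A$ has an entry $\pm3$. We do not know whether such entries are unavoidable.

\begin{question}
Suppose that $I_A$ is robust and that all primitive vectors have entries in $\{0,\pm1,\pm2\}$. Must $I_A$ be strongly robust?
\end{question}

In Example~\ref{ex:ten}, the column of $t_0$ has only one nonzero entry. The example therefore leaves open the case of the weighted oriented graphs studied in \cite{NR25}.

\begin{question}
Suppose that $A$ is nonnegative, with exactly two nonzero entries in each column. If $I_A$ is robust, must it be strongly robust?
\end{question}

\end{document}
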